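\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\Hh}{\hat{H}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\nd}[1]{\mathsf{#1}}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}
\title{On the Feedback Capacity Region of the General $K$-user Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user Gaussian interference channel with noiseless output feedback is studied with no symmetry assumption on its gains or topology. When each transmitter observes all past outputs, the capacity region of every channel with an invertible gain matrix is described by $K$ explicit inequalities, up to a gap that depends only on two condition numbers of the matrix. For diagonally dominant channels the gap is independent of $K$ and of the signal-to-noise ratios, and it vanishes with the ratio of cross gains to direct gains. For orthogonal matrices under a total power constraint, the capacity region is found exactly. Under strictly weak interference, the generalized degrees of freedom (GDoF) region is the intersection of the two-user regions, and feedback from a neighborhood of bounded radius attains it. In contrast, when each transmitter observes only its own receiver, no comparable formula exists: it is undecidable whether a given symmetric GDoF is achievable, even for channels in which treating interference as noise is GDoF-optimal without feedback.
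\end{abstract}

\section{Introduction}
Feedback lets the transmitters of an interference network learn about each other's signals, and so cooperate. For two users its value is well understood. Suh and Tse \cite{ST} found the feedback capacity region of the Gaussian interference channel (IC) to within two bits and showed that the gain from feedback is unbounded. Sahai \emph{et al.} \cite{SAYS} compared the possible feedback architectures.

For $K>2$ users, capacity approximations have been obtained for symmetric networks. Kramer \cite{Kramer} and Truong and Yamamoto \cite{TY} constructed linear feedback codes. Mohajer, Tandon and Poor \cite{MTP} approximated the symmetric capacity of the fully connected channel with identical cross gains, with a gap that grows with $K$. Tandon, Mohajer and Poor \cite{TMP}, whose paper is our starting point, treated the symmetric cyclic Z-interference channel. They found that the per-user gain from \emph{local} feedback, where each transmitter hears its own receiver, decays as $1/K$. In the linear deterministic model, they also found that \emph{global} feedback, where each transmitter hears all receivers, restores the two-user gain. For general gains, the results known to us concern only degrees of freedom. Feedback cannot raise these above $K/2$ in a fully connected channel \cite{CJ}, and Papailiopoulos, Suh and Dimakis \cite{PSD} attain $K/2$ with global feedback when the channel matrix is invertible (see also \cite{NCNC}).

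This leaves the question of whether the Suh--Tse theorem has a counterpart for $K$ users with arbitrary gains and topology. We show that the answer depends on the feedback model. With global feedback it is positive for every well-conditioned channel. For example, if the direct links dominate, the capacity region is approximately the set of nonnegative rates with
\begin{align}
4^{R_j}\Bigg(1+\sum_{k\neq j}\frac{\INR_{jk}}{\SNR_k}\big(4^{R_k}-1\big)\Bigg)\le 1+\SNR_j,\qquad j=1,\ldots,K. \label{simple}
\end{align}
The error is uniform in $K$ and tends to zero with the relative strength of the cross links, however far above the noise those links are. No interference alignment is needed. With local feedback the answer is negative: no algorithm can produce the GDoF region from the link strengths, even within the class of channels covered by (\ref{simple}).

Our code is built on the Schalkwijk--Kailath scheme \cite{SK}, viewed as an all-pass filter as in Elia \cite{Elia}. Linear feedback is used to cancel disturbances at several receivers in \cite{GLSW}, and inversion of the channel from global feedback appears in \cite{TMP,PSD}. Our upper bound uses a genie that keeps the messages conditionally independent, so that the entropy power inequality can be applied despite feedback. This is related to the parallel-channel form of dependence balance \cite{HW,TU}. The negative result rests on a theorem of Yashfe \cite{Yashfe} and on the known connections among matroids, index codes and entropy functions \cite{ESG,BKL,CG}. Exact solvability of wired networks was proved undecidable by Li \cite{Li}.

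Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results. Coding schemes appear in Section \ref{sec:coding} and the matching upper bound in Section \ref{sec:upper}. Section \ref{sec:local} treats local feedback, and Section \ref{sec:concl} lists what remains open.

\section{$K$-user Gaussian IC with Feedback}\label{sec:model}
At time $t$, receiver $j$ observes
\begin{align}
Y_j(t)=\sum_{k=1}^K h_{jk}X_k(t)+Z_j(t),
\end{align}
where the $Z_j(t)$ are independent standard Gaussian variables. The real matrix $\bH=[h_{jk}]$ is fixed and known to all terminals. We write $\bH=\Delta+\bH_\times$, where $\Delta$ is the diagonal part, and set $\SNR_k=h_{kk}^2$ and $\INR_{jk}=h_{jk}^2$. Logarithms are to base $2$, and $\|\cdot\|$ is the spectral norm.

The messages $W_1,\ldots,W_K$ are independent and uniform. In a code of length $T$, the input $X_k(t)$ is a function of $W_k$ and of the past outputs fed back to transmitter $k$, subject to $\frac1T\sum_t\E X_k(t)^2\le1$. Receiver $k$ decodes $W_k$ from its own outputs. The capacity region is the closure of the set of rates achievable with vanishing error probability. One region is \emph{within $g$ bits} of another if it contains $((R_k-g)^+)_{k}$ for every $R$ in the other.

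Call users $j$ and $k$ adjacent if $h_{jk}\ne0$ or $h_{kj}\neq0$. With \emph{feedback of radius $\ell$}, transmitter $k$ observes the outputs of all users within graph distance $\ell$ of $k$. Local feedback is the case $\ell=0$. With global feedback it observes all outputs, and we denote the capacity region by $\mathcal{C}^{\mathrm{gl}}$.

To define the GDoF \cite{ETW}, let
\begin{align}
h_{jk}=g_{jk}P^{\alpha_{jk}/2},\qquad L=\tfrac12\log P,
\end{align}
where $\alpha_{jk}\ge0$, and $g_{jk}\ne0$ whenever $\alpha_{jk}>0$. The GDoF region is the closed set of limits of $R(P)/L$ as $P\to\infty$, with $R(P)$ in the capacity region. The symmetric GDoF is the largest $d$ for which $(d,\ldots,d)$ lies in this set.

\section{Main Results}\label{sec:main}
Let $\bH$ be invertible. Fix any positive diagonal matrix $S=\diag(s_1,\ldots,s_K)$ with $\|\bH S^{1/2}\|\le1$, and define
\begin{align}
r_j=\sum_k|h_{jk}|,\qquad \kappa=\big\|(\bH S^{1/2})^{-1}\big\|,\qquad \mu=\max_k\sum_j\big|(\bH^{-1})_{kj}\big|\,r_j .
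\end{align}
Both $\kappa$ and $\mu$ are at least $1$. By the choice of $S$, one can make $\kappa$ equal to the condition number of any column scaling of $\bH$. The number $\mu$ is Skeel's condition number, which is unchanged by row scaling. Finally, let
\begin{align}
F_j(R)&=4^{R_j}\Bigg(1+\sum_{k\ne j}h_{jk}^2s_k\big(4^{R_k}-1\big)\Bigg)-1,\label{F}\\
\mathcal{R}(\gamma)&=\big\{R\in\mathbb{R}_+^K:\ F_j(R)\le\gamma\, r_j^2\ \text{ for } j=1,\ldots,K\big\}.
\end{align}

\begin{Theo}\label{thm:main}
For every $K$ and every invertible $\bH$,
\begin{align}
\mathcal{R}\big((\kappa\mu)^{-2}\big)\subseteq\mathcal{C}^{\mathrm{gl}}\subseteq\mathcal{R}(1).
\end{align}
In particular, $\mathcal{C}^{\mathrm{gl}}$ is within $\log(\kappa\mu)$ bits of $\mathcal{R}(1)$.
\end{Theo}

The proof occupies Sections \ref{sec:linear} and \ref{sec:upper}. The gap does not change when $\bH$ is multiplied by a scalar. Thus every invertible channel has its whole capacity region determined to within a gap independent of the transmit power. The next corollary makes the gap independent of $K$ as well.

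\begin{Cor}\label{cor:dom}
Suppose that $\Delta$ is invertible and that, for some $\eta<1$, we have $\|\bH_\times\Delta^{-1}\|\le\eta$ and $\sum_{k\ne j}|h_{jk}|\le\eta|h_{jj}|$ for all $j$. Then $\mathcal{C}^{\mathrm{gl}}$ and the region (\ref{simple}) are each within $2\log\frac{1+\eta}{1-\eta}$ bits of the other.
\end{Cor}

Call the interference \emph{weak} if $\alpha_{jk}\le\min(\alpha_{jj},\alpha_{kk})$ for all $j\ne k$, and \emph{strictly weak} if these inequalities are strict. In the strictly weak case $\eta\to0$ as $P\to\infty$, so (\ref{simple}) is the capacity region to within $o(1)$ bits. For the cyclic channel of \cite{TMP} with $\INR<\SNR$, one can take $\eta=\sqrt{\INR/\SNR}$ for every $K$.

For orthogonal matrices the bounds meet at every power, whether the interference is weak or strong.

\begin{Theo}\label{thm:exact}
Let $\bH=\sqrt P\,Q$ with $Q=[q_{jk}]$ orthogonal. If the individual power constraints are replaced by a total power constraint $K$, the capacity region with global feedback is the set of $R\in\mathbb{R}_+^K$ with
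\begin{align}
\sum_j q_{jj}^2\,4^{R_j}+\sum_j\sum_{k\ne j}q_{jk}^2\,4^{R_j+R_k}\le K(1+P).\label{exact}
\end{align}
If $|q_{kk}|=q$ for all $k$, the sum capacity under the individual constraints is $\frac K2\log x$, where $x\geq 1$ solves $q^2x+(1-q^2)x^2=1+P$.
\end{Theo}

We turn to the GDoF. Let $u_j=\max_k\alpha_{jk}$ and $v_k=\max_j\alpha_{jk}$.

\begin{Cor}\label{cor:gdof}
Suppose that the matrices $[g_{jk}\mathbf{1}\{\alpha_{jk}=u_j\}]$ and $[g_{jk}\mathbf{1}\{\alpha_{jk}=v_k\}]$ are nonsingular. Then the gap in Theorem \ref{thm:main} can be kept bounded as $P\to\infty$, and the GDoF region with global feedback is the set of $d\in\mathbb{R}_+^K$ with
\begin{align}
d_j\le u_j\ \text{ for all } j,\qquad d_j+d_k\le u_j+v_k-\alpha_{jk}\ \text{ for all } j\ne k\text{ with }g_{jk}\ne0.\label{gdof}
\end{align}
\end{Cor}

The hypothesis holds for all gains under strictly weak interference. It holds for almost all direct gains under weak interference, since both determinants are then nonzero polynomials in the direct gains. In these cases (\ref{gdof}) becomes
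\begin{align}
d_j\le\alpha_{jj},\qquad d_j+d_k\le\alpha_{jj}+\alpha_{kk}-\max(\alpha_{jk},\alpha_{kj}),\quad j\neq k,\label{weak}
\end{align}
which is the intersection of the two-user regions of \cite{ST}. The hypothesis also holds for almost all gains whenever $[\alpha_{jk}]$ is circulant. If the direct exponent is $1$ and the largest cross exponent is $\alpha$, the symmetric GDoF is then $\max(1-\alpha/2,\alpha/2)$. This is the V-curve found for two particular topologies in \cite{TMP,MTP}.

\begin{Rem}
Some dependence on conditioning is needed in Theorem \ref{thm:main}. If all entries of $\bH$ equal $\sqrt P$, the inequalities defining $\mathcal{R}(1)$ allow $K/2$ degrees of freedom, while the cut-set bound allows only one.
\end{Rem}

In a large sparse network, most of the global feedback is unnecessary.

\begin{Theo}\label{thm:radius}
Suppose that $0<\alpha_{kk}\le1$ for all $k$, and that $\alpha_{jk}\le\min(\alpha_{jj},\alpha_{kk})-\delta$ for every nonzero cross link, where $\delta>0$. Then feedback of radius $2(\lceil1/\delta\rceil-1)$ attains the region (\ref{weak}), for every $K$ and every topology.
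\end{Theo}

Theorem \ref{thm:radius} is proved in Section \ref{sec:radius}. For the cyclic channel with $\alpha\le1/2$, radius $2$ gives $1-\alpha/2$ per user, whereas radius $0$ gives $1-\alpha+\alpha/K$ \cite{TMP}. Our last theorem shows that for general topologies the case of radius $0$ is of a different nature. A matroid on $[n]=\{1,\ldots,n\}$ is \emph{almost entropic} if its rank function is a limit of functions $A\mapsto H(\xi_i:i\in A)$, where the $\xi_i$ are finitely valued random variables.

\begin{Theo}\label{thm:local}
From any finite matroid one can compute a number $K$ and integer exponents $\alpha_{jk}$ such that:
\begin{enumerate}
\item[(a)] the interference is strictly weak, the cross links with positive exponent form an acyclic directed graph, and $\alpha_{kk}\ge\max_{j\ne k}\alpha_{jk}+\max_{j\ne k}\alpha_{kj}$ for all $k$;
\item[(b)] for every choice of the gains $g_{jk}$, the symmetric GDoF with global feedback is $2$, and the symmetric GDoF with local feedback is $2$ if and only if the matroid is almost entropic.
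\end{enumerate}
\end{Theo}

The inequality in (a) is the condition of Geng \emph{et al.} \cite{GNAJ} under which, without feedback, power control and treating interference as noise attain the GDoF region. Yashfe \cite{Yashfe} proved that no algorithm decides whether a given finite matroid is almost entropic. Together with Theorem \ref{thm:local}, this gives the following.

\begin{Cor}\label{cor:undec}
Let all $g_{jk}=1$. No algorithm, given $K$ and integer exponents satisfying (a), decides whether $(2,\ldots,2)$ lies in the GDoF region with local feedback. In particular, no algorithm produces a rational linear program that describes this region.
\end{Cor}

\section{Feedback Coding Schemes}\label{sec:coding}
\subsection{A Linear Code for Global Feedback}\label{sec:linear}
Both of our bounds are expressed through the received signal powers
\begin{align}
p_j=\frac1T\sum_t\E\big(\bH X(t)\big)_j^2 .
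\end{align}

\begin{Lem}\label{lem:ach}
For every $R\in\mathbb{R}_+^K$ and $\epsilon>0$, there are global feedback codes with rates $(R_k-\epsilon)^+$ and vanishing error probability such that $p_j\le\kappa^2F_j(R)+\epsilon$ for all $j$ and all large $T$. No constraint on the transmit powers is imposed here.
\end{Lem}

The idea is as follows. By inverting $\bH$, the transmitters see $K$ parallel channels, and each runs a Schalkwijk--Kailath recursion on its own channel. Receiver $j$ decodes from one linear functional of its outputs. The transmitters cannot remove the current interference at that receiver, but they can follow it with a jointly produced echo that places it almost in the kernel of this functional.

\subsubsection{Encoding}
Number the channel uses from $0$, and identify a sequence $x(t)$ with the power series $\sum_tx(t)z^t$. Put
\begin{align}
a_k=2^{R_k},\qquad\beta_k(z)=\frac{1-a_kz}{1-z/a_k},\qquad B=\diag(\beta_1,\ldots,\beta_K).
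\end{align}
Then $\beta_k(0)=1$, $\beta_k$ has no pole in the closed unit disc, and $|\beta_k|=a_k$ on the unit circle. Message $W_k$ is mapped to a point $\theta_k$ in a set of $\lceil2^{T(R_k-\epsilon)^+}\rceil$ equally spaced points spanning $[-1,1]$. If $R_k\le\epsilon$, take $\theta_k=0$. Let $\Lambda=\diag(\lambda_1,\ldots,\lambda_K)$ have nonzero diagonal entries.

All transmitters compute the same vector sequences $U$ and $V$, defined by
\begin{align}
V=\bH^{-1}Y-U,\qquad U=\bH^{-1}(B-I)(\bH-\Lambda)V.\label{UV}
\end{align}
Since $B(0)=I$, the vector $U(t)$ depends only on outputs before time $t$. Transmitter $k$ sends $X_k=U_k+A_k$, where
\begin{align}
A_k(0)=\theta_k,\qquad A_k(t+1)=a_kA_k(t)-(a_k-a_k^{-1})V_k(t).\label{SK}
\end{align}
Let $N=\bH^{-1}Z$. Then $V=A+N$, and solving (\ref{SK}) and using $Y=\bH(V+U)$ gives
\begin{align}
V_k=\frac{\theta_k}{1-z/a_k}+\beta_kN_k,\qquad Y=\Lambda V+B(\bH-\Lambda)V.\label{closed}
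\end{align}

\subsubsection{Decoding}
Let $R_j>\epsilon$. By (\ref{closed}),
\begin{align}
Y_j=\frac{\lambda_j\theta_j}{1-z/a_j}+(1-a_jz)\Gamma_j,\qquad
\Gamma_j=\frac{\lambda_jN_j+((\bH-\Lambda)V)_j}{1-z/a_j}.
\end{align}
All filters here are stable, so $\E\,\Gamma_j(t)^2$ is bounded uniformly in $t$ and $T$. Receiver $j$ forms the telescoping sum
\begin{align}
\sum_{t=0}^{T-1}a_j^{-t}Y_j(t)=\lambda_j\theta_j\sum_{t=0}^{T-1}a_j^{-2t}+a_j^{-(T-1)}\Gamma_j(T-1).
\end{align}
This gives $\theta_j$ with mean squared error $O(4^{-TR_j})$. By Chebyshev's inequality, the error probability is $O(4^{-T\epsilon})$.

\subsubsection{Power}
By (\ref{closed}), apart from a geometrically decaying term due to $\theta$,
\begin{align}
\bH X=Y-Z=(G-\bH)N,\qquad G=\Lambda B+B(\bH-\Lambda)B.\label{HX}
\end{align}
The limiting transmit and received powers are continuous in $\Lambda$. We may therefore evaluate them at $\Lambda=\Delta$, and perturb $\Lambda$ slightly if a direct gain is zero. At $\Lambda=\Delta$ we have $G_{jj}=h_{jj}\beta_j$ and $G_{jk}=h_{jk}\beta_j\beta_k$ for $k\neq j$.

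The sequence $N$ is white, with covariance $(\bH^{\mathsf T}\bH)^{-1}\preceq\kappa^2S$. The functions $\beta_j$ and $\beta_j\beta_k$ have mean $1$ on the unit circle. Hence $|\beta_j-1|^2$ has mean $a_j^2-1$, and $|\beta_j\beta_k-1|^2$ has mean $a_j^2a_k^2-1$. Parseval's identity gives
\begin{align}
\kappa^{-2}\lim_{T\to\infty}p_j&\le h_{jj}^2s_j(a_j^2-1)+\sum_{k\ne j}h_{jk}^2s_k(a_j^2a_k^2-1)\nonumber\\
&=(a_j^2-1)\sum_kh_{jk}^2s_k+a_j^2\sum_{k\ne j}h_{jk}^2s_k(a_k^2-1)\le F_j(R),
\end{align}
where the last step uses $\sum_kh_{jk}^2s_k\le\|\bH S^{1/2}\|^2\le1$. This proves Lemma \ref{lem:ach}.

\subsection{Coding with Feedback of Bounded Radius}\label{sec:radius}
Here and in Section \ref{sec:local} we use block Markov coding with i.i.d.\ Gaussian codebooks, drawn afresh in each block. A signal has \emph{level} $a$ if its power is of order $P^a$. A message has \emph{size} $d$ if its rate is $(dL-O(1))^+$, and messages of size $0$ are omitted. Suppose that a codeword is received at level $a$ and that all other undecoded signals, including the noise, have level at most $a'$. Then it can be decoded if its size is at most $a-a'$. Any lower-level copy of the same codeword only changes its known gain by a factor $1+o(1)$. As usual, each decoding step is analyzed with all earlier decisions replaced by the true values, and the loss in the first and last few blocks is negligible.

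Let $d$ satisfy (\ref{weak}), and put
\begin{align}
m=\lceil1/\delta\rceil,\qquad E=\bH_\times\Delta^{-1},\qquad M=\Delta^{-1}\sum_{i=0}^{m-1}(-E)^i.
\end{align}
The entries of $E$ and of $\Delta^{-1}\bH_\times$ are $O(P^{-\delta/2})$. Hence $\Delta M$ and $M\Delta$ are bounded, and
\begin{align}
\bH M=\Delta M(I+E)=I-(-E)^m=I+O(P^{-1/2}).\label{neumann}
\end{align}
Moreover, $M_{kj}=0$ unless $j$ is within distance $m-1$ of $k$. Let $\iota_j$ be the maximum of $0$ and the numbers $\alpha_{jk}-\alpha_{kk}+d_k$, $k\ne j$, and let $e_j=\min(d_j,\iota_j)$. By (\ref{weak}),
\begin{align}
e_j+\max(d_j,\iota_j)=d_j+\iota_j\le\alpha_{jj}.\label{room}
\end{align}

In each block, user $j$ has a new upper message of size $d_j-e_j$, encoded at level $d_j$, and a new lower message of size $e_j$, encoded at level $e_j$. Let $A_j$ be the sum of the two codewords. Let $U_j$ be a codeword at level $\alpha_{jj}$ for the lower message of the previous block. The transmitters send $X=c(\Delta^{-1}A+MU)$, which meets the power constraints for a small constant $c>0$. By (\ref{neumann}),
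\begin{align}
Y=c\big(U+(I+E)A\big)+\text{terms of bounded power},\label{Yrad}
\end{align}
and $(EA)_j$ has level at most $\iota_j$.

\paragraph{Decoding at the receivers}
By (\ref{room}), $U_j$ can be decoded from $Y_j$ alone. After removing it, receiver $j$ decodes its upper message, since everything else is then at level at most $\iota_j$. Its lower message arrives in $U_j$ one block later. The total size is $d_j$.

\paragraph{Decoding at the transmitters}
To form $(MU)_k$ in the next block, transmitter $k$ needs the lower message of each user $j$ within distance $m-1$. From its feedback it decodes $U_i$ for all $i$ within distance $2(m-1)$. It can therefore compute the $j$th entry of $\Delta M(Y-cU)$. By (\ref{neumann}) and (\ref{Yrad}), this entry is $cA_j$ plus terms of bounded power, so both new messages of user $j$ can be decoded in succession. This proves Theorem \ref{thm:radius}.

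\section{Upper Bound on the Feedback Capacity Region}\label{sec:upper}
The received powers in Lemma \ref{lem:ach} are optimal up to the factor $\kappa^2$, at all receivers simultaneously.

\begin{Lem}\label{lem:conv}
For any global feedback code, let $R'_k=\frac1TI(W_k;Y_k^T)$. Then $p_j\ge F_j(R')$ for all $j$.
\end{Lem}

\begin{proof}
Since $\bH S\bH^{\mathsf T}\preceq I$, we can write $Z(t)=\bH N(t)+Z'(t)$, where now $N(t)\sim\mathcal N(0,S)$ and $Z'(t)\sim\mathcal N(0,I-\bH S\bH^{\mathsf T})$ are independent white sequences. Put
\begin{align}
V(t)=X(t)+N(t),\qquad \Pi_t=\big(V(\tau),Z'(\tau)\big)_{1\le\tau<t}.
\end{align}
Then $Y=\bH V+Z'$. Thus $\Pi_t$ determines all outputs before time $t$, and $X_k(t)=x_{k,t}(W_k,\Pi_t)$ for some function $x_{k,t}$. By Bayes' rule, the conditional probability of $(w_1,\ldots,w_K)$ given $\Pi_t$ is proportional to
\begin{align}
\prod_{k=1}^K\prod_{\tau<t}\exp\bigg(-\frac{\big(V_k(\tau)-x_{k,\tau}(w_k,\Pi_\tau)\big)^2}{2s_k}\bigg).
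\end{align}
So the messages are independent given $\Pi_t$. It follows that the $K$ pairs $(W_k,N_k(t))$ and the vector $Z'(t)$ are mutually independent given $\Pi_t$.

Write $\hd$ for differential entropy, and for each value $\pi$ of $\Pi_t$ let
\begin{align}
\rho_k(t,\pi)=I(W_k;V_k(t)\,|\,\Pi_t=\pi)=\hd(V_k(t)\,|\,\Pi_t=\pi)-\tfrac12\log s_k-c_0,
\end{align}
where $c_0=\hd(Z_1(1))$. Let $\bar\rho_k$ be its average over $\pi$ and $t$. By the chain rule and conditional independence,
\begin{align}
TR'_k\le I(W_k;\Pi_{T+1})=\sum_tI(W_k;V(t),Z'(t)\,|\,\Pi_t)=T\bar\rho_k.\label{fresh}
\end{align}

Next fix $j$, let $b_k=h_{jk}^2s_k$, and write
\begin{align}
Y_j(t)-h_{jj}X_j(t)=\sum_{k\ne j}h_{jk}V_k(t)+\big(h_{jj}N_j(t)+Z'_j(t)\big).
\end{align}
Given $\Pi_t$, the $K$ terms on the right are independent of each other and of $W_j$. The last is Gaussian with variance $1-\sum_{k\ne j}b_k$. The entropy power inequality \cite{CT} states that $4^{\hd(\cdot)}$ is superadditive on independent real summands. Since $X_j(t)$ is a function of $(W_j,\Pi_t)$, it gives
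\begin{align}
\hd(Y_j(t)\,|\,W_j,\Pi_t=\pi)\ge c_0+\frac12\log\Bigg(1-\sum_{k\ne j}b_k+\sum_{k\ne j}b_k4^{\rho_k(t,\pi)}\Bigg).
\end{align}
The right side is convex and nondecreasing in the $\rho_k$. Jensen's inequality and (\ref{fresh}) therefore yield
\begin{align}
\frac1T\hd(Y_j^T|W_j)\ge\frac1T\sum_t\hd(Y_j(t)\,|\,W_j,\Pi_t)\ge c_0+\frac12\log\Bigg(1+\sum_{k\ne j}b_k\big(4^{R'_k}-1\big)\Bigg).\label{lowh}
\end{align}
Also $\frac1T\hd(Y_j^T)\le c_0+\frac12\log(1+p_j)$, because $Z(t)$ is independent of $X(t)$. Subtracting (\ref{lowh}) gives $1+F_j(R')\le1+p_j$.
\end{proof}

\subsection{Gap Analysis: Proof of Theorem \ref{thm:main}}
For $0<c\le1$, let $R^{(c)}_k=(R_k+\frac12\log c)^+$. Then $R^{(c)}_k\le R_k$ and $4^{R^{(c)}_k}-1\le c(4^{R_k}-1)$, so
\begin{align}
F_j(R^{(c)})\le cF_j(R).\label{scale}
\end{align}
The power constraints and Minkowski's inequality give $p_j\le r_j^2$. Lemma \ref{lem:conv} and Fano's inequality then show that $\mathcal C^{\mathrm{gl}}\subseteq\mathcal R(1)$.

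In the other direction, suppose that $F_j(R)<r_j^2/(\kappa\mu)^2$ for all $j$. Lemma \ref{lem:ach} gives codes with $p_j\le r_j^2/\mu^2$. Applying Minkowski's inequality to $X=\bH^{-1}(\bH X)$, we obtain
\begin{align}
\Big(\frac1T\sum_t\E X_k(t)^2\Big)^{1/2}\le\sum_j\big|(\bH^{-1})_{kj}\big|\sqrt{p_j}\le1 .
\end{align}
Hence $R\in\mathcal C^{\mathrm{gl}}$. Boundary points follow from (\ref{scale}) with $c\to1$, and the gap follows from (\ref{scale}) with $c=(\kappa\mu)^{-2}$.

\subsection{Orthogonal Channels: Proof of Theorem \ref{thm:exact}}
Take $S=I/P$, so that $\kappa=1$. The total transmit power is $\sum_jp_j/P$. By Lemmas \ref{lem:ach} and \ref{lem:conv}, the capacity region is given by $\sum_jF_j(R)\le KP$. This is (\ref{exact}), because the rows of $Q$ have unit norm.

Now let $|q_{kk}|=q$ for all $k$, and let $\bar x$ be the geometric mean of the numbers $4^{R_k}$. The off-diagonal entries $q_{jk}^2$ sum to $1-q^2$ in each row and each column. By the weighted inequality of arithmetic and geometric means, the left side of (\ref{exact}) is at least $K(q^2\bar x+(1-q^2)\bar x^2)$. This gives the upper bound on the sum rate.

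Equal rates attain this bound under the total power constraint, so it suffices to check that the transmit powers are then equal. All $\beta_k$ equal one function $\beta$, and (\ref{HX}) becomes
\begin{align}
X=\big[(\beta^2-1)I+(\beta-\beta^2)Q^{\mathsf T}D\big]\bH^{-1}Z,\qquad D=\diag(q_{11},\ldots,q_{KK}).
\end{align}
The covariance of $\bH^{-1}Z$ is $I/P$. The $k$th row of $Q^{\mathsf T}D$ has squared norm $q^2$ and $k$th entry $q^2$. Hence the limiting power of $X_k$ does not depend on $k$.

\section{Gaussian $K$-user IC with Local Feedback}\label{sec:local}
We now prove Theorem \ref{thm:local}. Consider a matroid on $[n]$ with rank function $\rk$, and let $b=n-\rk([n])$. Adding a loop does not affect whether a matroid is almost entropic, so we may assume $b\ge1$. A \emph{test} is a pair $\tau=(C,i)$, where $C$ is a circuit and $i\in C$.

\subsection{The Network}
For each $i\in[n]$ there is a source $\nd s_i$, a repeater $\nd r_i$ and an amplifier $\nd a_i$. For each test $\tau$ there is a victim $\nd v_\tau$ and a canceller $\nd c_\tau$. There is also an encoder $\nd e$ and a further amplifier $\nd a_0$. Each of these is an ordinary user with its own message. The amplifiers, cancellers and encoder are called \emph{helpers}.

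The direct exponent is $2$ for sources and victims, $3$ for repeaters, and $4n+2$ for helpers. The table lists the positive cross exponents, where $k\to j$ is the link from transmitter $k$ to receiver $j$. All other cross exponents are $0$.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Links & Exponent\\ \hline
$\nd s_i\to\nd r_i$ and $\nd s_i\to\nd a_i$ & $1$\\ \hline
$\nd a_l\to\nd e$ for $l\in[n]$, and $\nd a_l\to\nd c_{(C,i)}$ for $l\in C\setminus i$ & $l$\\ \hline
$\nd e\to\nd a_0$ & $b$\\ \hline
$\nd a_0\to\nd c_\tau$ & $n+b$\\ \hline
$\nd r_i\to\nd v_{(C,i)}$ and $\nd c_\tau\to\nd v_\tau$ & $1$\\ \hline
\end{tabular}
\end{center}
All listed links leaving user $k$ have the same exponent, which we call $m_k$. We set $m_k=0$ for victims and $m_k=1$ for all repeaters. Part (a) of the theorem is immediate, since no cross exponent exceeds $2n$. The point $(2,\ldots,2)$ satisfies (\ref{weak}) and the smallest direct exponent is $2$. So the symmetric GDoF with global feedback is $2$.

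The design is as follows. A repeater can reach GDoF $2$ only by causing interference at its victims, and a victim can reach GDoF $2$ only if its canceller removes that interference. To do so, $\nd c_{(C,i)}$ must reproduce the signal of source $i$ from the signals of the sources in $C\setminus i$ and one broadcast of size $b$. This is the index coding problem associated with the matroid in \cite{BKL}.

\subsection{Coding Scheme}
Assume that the matroid is almost entropic, and fix $0<\epsilon<1$. The following lemma is proved in the appendix.

\begin{Lem}\label{lem:index}
There are an integer $M\ge2$ and a map $\phi$ on $\mathbb Z_M^n$ with at most $M^{b+\epsilon}$ values such that, for every test $(C,i)$, the pair $(\phi(w),w_{C\setminus i})$ determines $w_i$.
\end{Lem}

Every user other than a victim sends a \emph{public} codeword at level $0$. Every user $k$ sends a \emph{private} codeword at level $-m_k$, which has bounded power at all other receivers. Source $\nd s_i$ sends a new public message $w_i$ of size $1-\epsilon$ and a private message of size $1$. All other private messages have size $2$. We apply $\phi$ symbol by symbol to $w=(w_1,\ldots,w_n)$, so that $\phi(w)$ has size at most $(b+\epsilon)(1-\epsilon)<b$.

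If the sources send $w$ in block $t$, the public codewords in the following blocks are these:
\begin{itemize}
\item In block $t+1$, amplifier $\nd a_i$ sends $w_i$, for each $i\in[n]$.
\item In block $t+2$, the encoder sends $\phi(w)$.
\item In block $t+3$, amplifier $\nd a_0$ sends $\phi(w)$.
\item In block $t+4$, repeater $\nd r_i$ sends $w_i$. For each $\tau=(C,i)$, canceller $\nd c_\tau$ sends the same codeword multiplied by $-g_{\nd v_\tau\nd r_i}/g_{\nd v_\tau\nd c_\tau}$.
\end{itemize}
All powers are multiplied by a small constant to meet the constraints.

\paragraph{Sources and victims}
A source's receiver sees its two codewords at levels $2$ and $1$, and decodes them in succession. At a victim the two public codewords cancel, leaving its private codeword at level $2$ above terms of bounded power.

\paragraph{Helpers}
Helper $k$ receives its own public codeword at level $4n+2$, its private codeword at level $4n+2-m_k\ge2n+2$, and interference at level at most $2n$. Its public message has size at most $m_k$, so its receiver decodes both codewords. Its transmitter subtracts its own signal from the feedback and decodes the incoming public codewords from the highest level down. By the table, each lies above the next (or above the noise) by at least its size. Thus every helper has the inputs that it needs, and Lemma \ref{lem:index} lets $\nd c_{(C,i)}$ compute $w_i$.

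\paragraph{Repeaters}
Transmitter $\nd r_i$ subtracts its own signal and decodes $w_i$. Its receiver sees its public codeword at level $3$, its private codeword at level $2$, and the source at level $1$. It decodes the public codeword and so learns $w_i$ four blocks late. As in \cite{ST,TMP}, it then returns to the earlier block, removes the source's public codeword, and decodes its private message.

Every user attains at least $2-\epsilon$. Since $\epsilon$ is arbitrary, the symmetric GDoF with local feedback is $2$.

\subsection{Upper Bound}
Assume now that local feedback attains $(2,\ldots,2)$. Choose a sequence $P\to\infty$ and codes of length $T=T(P)$, with all rates $2L+o(L)$ and error probability $o(1)$. We extract an almost entropic representation of the matroid from these codes.

\subsubsection{Discretization}
In the spirit of \cite{BT}, define integer sequences $\bar X_{jk}=\lfloor h_{jk}X_k\rfloor$ if $\alpha_{jk}>0$, and $\bar X_{jk}=0$ otherwise. Let
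\begin{align}
J_j=\sum_{k\ne j}\bar X_{jk},\qquad\bar Y_j=\bar X_{jj}+J_j,\qquad\Xi=(Y_j-\bar Y_j)_{j=1}^K .
\end{align}
The sequence $\Xi$ has bounded average power. Write $W$ for the tuple of messages. Both $\Xi^{t-1}$ and $\Xi(t)-Z(t)$ are functions of $(W,Z^{t-1})$, so $\hd(\Xi|W)\ge\hd(Z^T)$. Consequently
\begin{align}
I(W;\Xi)=O(T).\label{leak}
\end{align}
Given $\Xi$, induction on time shows that all signals are functions of $W$. Pass to a subsequence along which
\begin{align}
\Hh(\cdot)=\lim\frac{H(\,\cdot\,|\,\Xi)}{TL}
\end{align}
exists for every collection of the variables $W_k,\bar X_{jk},J_k,\bar Y_k$. The function $\Hh$ obeys the Shannon inequalities. Below, ``determined by'' and ``independent'' refer to $\Hh$. By (\ref{leak}), the messages are independent and $\Hh(W_k)=2$. By Fano's inequality, $W_k$ is determined by $\bar Y_k$.

Because the feedback is local, induction on time also shows that $(W_k,J_k,\Xi)$ and $(W_k,\bar Y_k,\Xi)$ are functions of each other, and that $X_k$ is a function of either. The listed links are acyclic, so $J_k$ is determined by the messages of the users strictly upstream of $k$. In particular, $J_k$ is independent of $W_k$. Hence
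\begin{align}
\Hh(\bar Y_k)=\Hh(W_k,J_k)=2+\Hh(J_k).\label{balance}
\end{align}

An integer sequence of length $T$ and average power $O(P^a)$, $a\geq0$, has entropy at most $aTL+O(T)$. We use this in three ways. First, $\Hh(\bar Y_k)\le\alpha_{kk}$. Second, for listed links $k\to j$ and $k\to j'$, the difference $\bar X_{j'k}-\lfloor(h_{j'k}/h_{jk})\bar X_{jk}\rfloor$ is bounded. So these link variables determine each other. Denoting any one of them by $B_k$, we have $\Hh(B_k)\le m_k$. Third, if $k$ is a source or a repeater with a listed link $k\to j$, then $\bar Y_k-\lfloor(h_{kk}/h_{jk})\bar X_{jk}\rfloor$ has power $O(P^{\alpha_{kk}-1})$. Therefore
\begin{align}
\Hh(\bar Y_k)\le\Hh(B_k)+\alpha_{kk}-1.\label{loud}
\end{align}

\subsubsection{The tests}
Write $\omega_i=B_{\nd s_i}$, which is determined by $W_{\nd s_i}$. For a source, (\ref{balance}) and (\ref{loud}) give $\Hh(\omega_i)=1$.

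Fix a test $\tau=(C,i)$. At the repeater $\Hh(J_{\nd r_i})=\Hh(\omega_i)=1$, so (\ref{balance}) and (\ref{loud}) give $\Hh(B_{\nd r_i})=1$. At the victim $\Hh(\bar Y_{\nd v_\tau})\le2$, so (\ref{balance}) gives $\Hh(J_{\nd v_\tau})=0$. Since $J_{\nd v_\tau}$ is the sum of the link variables from $\nd r_i$ and $\nd c_\tau$, it follows that $B_{\nd r_i}$ is determined by $B_{\nd c_\tau}$.

Let $\Omega$ be the tuple of the helpers' messages. By the table, $B_{\nd c_\tau}$ is determined by $(\omega_{C\setminus i},B_{\nd e},\Omega)$, and $B_{\nd e}$ is determined by $(\omega_{[n]},\Omega)$. On the other hand, the pair $(B_{\nd r_i},\omega_i)$ is determined by $(W_{\nd r_i},W_{\nd s_i})$, so it is independent of $(\omega_{[n]\setminus i},\Omega)$. Therefore
\begin{align}
\Hh(B_{\nd r_i}|\omega_i)=\Hh(B_{\nd r_i}|\omega_{[n]},\Omega)=0.
\end{align}
Both $B_{\nd r_i}$ and $\omega_i$ have entropy $1$, so $\omega_i$ is in turn determined by $B_{\nd r_i}$. We conclude that
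\begin{align}
\Hh(\omega_i\,|\,\omega_{C\setminus i},B_{\nd e},\Omega)=0\qquad\text{for every test }(C,i).\label{test}
\end{align}

\subsubsection{Recovering the matroid}
For $A\subseteq[n]$ let $f(A)=\Hh(\omega_A|B_{\nd e},\Omega)$. This function is a limit of positive multiples of averages of entropy functions on finite probability spaces. The closure of the set of entropy functions is a convex cone \cite{ZY}, so $f$ lies in that closure.

We have $f(\{i\})\le1$ and $f([n])\ge n-\Hh(B_{\nd e})\ge\rk([n])$. Let $I$ be a maximal independent subset of $A$, and extend it to a basis $I'$. Every $i\in A\setminus I$ lies in a circuit contained in $I\cup\{i\}$. So (\ref{test}) gives $f(A)=f(I)\le|I|$, and likewise $f([n])=f(I')$. Then
\begin{align}
|I'|\le f([n])=f(I')\le f(I)+|I'|-|I|,
\end{align}
which forces $f(A)=|I|=\rk(A)$. The matroid is almost entropic, and Theorem \ref{thm:local} is proved.

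\section{Conclusions}\label{sec:concl}
With global feedback, a linear code and an entropy power bound determine the capacity region of the general $K$-user Gaussian IC up to two condition numbers of its gain matrix. Under strictly weak interference the result is asymptotically exact, and its GDoF region needs feedback only from a bounded neighborhood. With local feedback the same class of channels contains an undecidable problem. Characterizations such as those of \cite{TMP,MTP} therefore cannot be extended to all topologies by any effective procedure.

Theorem \ref{thm:main} does not settle singular channels, or exponent patterns along which $\kappa\mu$ grows without bound. Corollary \ref{cor:undec} treats $K$ as part of the input, and so leaves open the local feedback problem for a fixed small number of users.

\section{Appendix}
\subsection{Proof of Corollary \ref{cor:dom}}
Let $\zeta=\frac{1+\eta}{1-\eta}$ and $s_k=(1+\eta)^{-2}h_{kk}^{-2}$. The singular values of $\bH S^{1/2}$ are those of $(I+\bH_\times\Delta^{-1})/(1+\eta)$. They lie in $[1/\zeta,1]$, so $\kappa\le\zeta$. The matrix $\Delta^{-1}\bH$ has absolute row sums at most $1+\eta$, and its inverse has absolute row sums at most $1/(1-\eta)$. Since $\mu$ is invariant under row scaling, $\mu\le\zeta$.

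Let $F_j^\circ$ be (\ref{F}) with $h_{kk}^{-2}$ in place of $s_k$, so that (\ref{simple}) reads $F_j^\circ(R)\le\SNR_j$. We have
\begin{align}
F_j\le F_j^\circ\le(1+\eta)^2F_j,\qquad\SNR_j\le r_j^2\le(1+\eta)^2\SNR_j .
\end{align}
By Theorem \ref{thm:main}, the conditions $F_j^\circ(R)\le\zeta^{-4}\SNR_j$ are sufficient for achievability, and the conditions $F_j^\circ(R)\le\zeta^{4}\SNR_j$ are necessary. Inequality (\ref{scale}) also holds for $F_j^\circ$, and $c=\zeta^{-4}$ gives both claims.

\subsection{Proof of Corollary \ref{cor:gdof}}
As $P\to\infty$, the matrices $\diag(P^{-u_j/2})\,\bH$ and $\bH\,\diag(P^{-v_k/2})$ converge to the two nonsingular matrices in the statement. The first limit shows that $\mu$ is bounded and that $r_j^2$ is of order $P^{u_j}$. The second shows that we may take $s_k=cP^{-v_k}$ for a small constant $c$, with $\kappa$ bounded.

Since $h_{jk}^2s_k\le1$, the quantity $1+F_j(R)$ lies between $\Phi_j$ and $K\Phi_j$, where
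\begin{align}
\Phi_j=\max\Big(4^{R_j},\ \max_{k\ne j}\,c\,g_{jk}^2P^{\alpha_{jk}-v_k}4^{R_j+R_k}\Big).
\end{align}
Every achievable $R$ thus has $\Phi_j=O(P^{u_j})$, which gives (\ref{gdof}). Conversely, if $d$ satisfies (\ref{gdof}), then $R=Ld$ has $F_j(R)=O(r_j^2)$. By (\ref{scale}) and Theorem \ref{thm:main}, it becomes achievable after a bounded reduction of each rate.

\subsection{Proof of Lemma \ref{lem:index}}
Fix a small $\nu>0$. Choose finitely valued $\xi_1,\ldots,\xi_n$ with rational joint probabilities and $|H(\xi_A)-\rk(A)|\le\nu$ for all $A$. Let $N$ be a large multiple of the denominators, and let $\mathcal T$ be the set of $n$-tuples of length-$N$ sequences that have exactly this joint type.

The projection $\mathcal T_A$ of $\mathcal T$ on the coordinates in $A$ is a type class. Its size is at most $2^{NH(\xi_A)}$ and at least $2^{NH(\xi_A)-o(N)}$. For a test $(C,i)$, all fibers of the projection $\mathcal T_C\to\mathcal T_{C\setminus i}$ have the same size, by symmetry under permutations of the $N$ positions. Since $\rk(C)=\rk(C\setminus i)$, this size is at most $2^{3\nu N}$ for large $N$.

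Let $M=\lceil2^{N(1+\nu)}\rceil$ and embed each $\mathcal T_{\{i\}}$ in $\mathbb Z_M$, so that $\mathcal T\subseteq\mathbb Z_M^n$. Choose $\lceil(1+n\ln M)M^n/|\mathcal T|\rceil$ independent uniform translates of $\mathcal T$. The expected number of uncovered points is less than one, so some choice covers $\mathbb Z_M^n$.

Given $w$, let $\mathcal T+y$ be the first translate that contains it. Let $\phi(w)$ record the index of this translate and, for each test $(C,i)$, the position of $(w-y)_C$ in its fiber over $(w-y)_{C\setminus i}$. Then $\phi(w)$ and $w_{C\setminus i}$ determine $w_i$. If there are $\sigma$ tests, the logarithm of the number of values of $\phi$ is at most $N(b+(n+1+3\sigma)\nu)+o(N)$. This is below $(b+\epsilon)\log M$ when $\nu$ is small and $N$ is large.

\end{document}
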